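\documentclass[10pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\vep}{\varepsilon}
\newcommand{\Cb}{\overline{C}_\Sigma}
\newcommand{\kkk}{K\times K\times K}
\newcommand{\kak}{K\times A\times K}
\newcommand{\step}[1]{\vspace{2mm}\noindent{\bf #1}\vspace{1mm}}

\begin{document}

\title{Relays, Diversity and the Capacity of Two-Hop Wireless Networks: ``When Does Everyone Get a Slice?''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two-hop wireless networks with $K$ source-destination pairs, $A\ge K$ single-antenna relays and $T$ independent channel realizations, under a fixed total power at each layer.
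We show that the sum capacity is at least a constant times $K$ if and only if $A+\log T$ is at least a constant times $K^2$, and we find the capacity per user to within a constant gap for all $K$, $A$ and $T$.
In particular, the constant $\kkk$ network, which has $K$ degrees of freedom, has sum capacity $O(K^{3/4})$.
Thus no scheme can avoid both the quadratic number of relays used by amplify-and-forward and the $e^{\Omega(K^2)}$ channel realizations used by Aligned Network Diagonalization.
The main contribution is a converse that holds for arbitrary codes and arbitrary relay operations.
\end{abstract}

\section{Introduction}

A layer of relays can do more than extend the range of a wireless network.
When several flows share the layer, the relays can shape the end-to-end channel so that each destination hears mostly its own source.
A single relay with $K$ antennas does this easily for $K$ flows.
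The central question about multi-hop multi-flow networks is whether separate single-antenna relays can do the same, and at what cost.

At infinite SNR, Shomorony and Avestimehr \cite{SA} showed that they can.
Their scheme, Aligned Network Diagonalization (AND), achieves $K$ degrees of freedom on the $\kkk$ network, which meets the cut-set bound.
On time-varying channels, AND codes over $(N+1)^{K^2}$ channel realizations for a large $N$.
On constant channels, it packs the same number of dimensions into the digits of a real number.
The older approach is to add relays.
With about $K^2$ of them, amplify-and-forward serves $K$ pairs on a constant channel \cite{DanaHassibi,Rankov,Morgenshtern}.

Each approach pays a price in which $K^2$ appears, and the cut-set bound suggests that neither price is necessary.
The conclusion of \cite{SA} raises this issue.
It asks for outer bounds beyond the cut-set bound, for the tradeoff between performance and channel diversity, and for the effect of extra relays on that tradeoff.
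The difficulty is that a converse must cover every operation a relay might perform, including lattice decoding and alignment over arbitrarily long blocks.

In this work, we answer these questions for the capacity of large networks at a fixed total power.
With $A$ relays and $T$ channel realizations, the relevant resource turns out to be
\[
A+\log T .
\]
The pairs can sustain a non-vanishing average rate if and only if this quantity is $\Omega(K^2)$.
Up to constant factors, one extra relay is therefore worth a doubling of the diversity.
Above the threshold, we determine the capacity per user to within a constant gap.
Below it, we show that the capacity per user vanishes polynomially in $(A+\log T)/K^2$, and we obtain the exact order of the sum capacity when $\log T\ge K\sqrt A$.
For the constant $\kkk$ network, our bounds have orders $K^{1/2}$ and $K^{3/4}$, and we do not determine the exponent.

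The converse gives each destination noisy copies of its source's codeword and of all relay outputs.
These copies are too weak to carry much of the message.
They are strong enough, however, to force the destination's optimal estimator to be almost linear, whatever the relays do.
What is left is a bound on the norm of one family of matrices formed from the two hops.

\vspace{3mm}
\noindent\textbf{Related Work:}

Networks with many amplifying relays were studied in \cite{DanaHassibi,Bolcskei,Morgenshtern}.
The protocols in those works need a number of relays that is quadratic or cubic in $K$, depending on the channel knowledge.
Pairing the channel realizations of different hops was proposed in \cite{JCJ}, in the spirit of ergodic alignment \cite{Nazer}, and gives a constant-gap result for two users \cite{JWG}.
Our two achievability schemes are simple versions of the schemes in \cite{DanaHassibi} and \cite{JCJ}.
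Limits due to finite diversity are known for linear schemes, on the interference channel \cite{BreslerTse,LiOzgur} and on the $2\times2\times2$ network \cite{Issa}.
We are not aware of an earlier converse for arbitrary codes that separates the capacity scaling of the $\kkk$ network from its cut-set bound.

The proof borrows several ideas.
Niesen and Diggavi \cite{NiesenDiggavi} showed for the single-user diamond network that conditioning on a few relays limits the beamforming gain of the rest.
Regularizing a distribution by a weak Gaussian observation is the idea of stochastic localization \cite{ElAlaoui}.
Writing an estimate from a sum as a projection of estimates from its terms is standard in proofs of entropy power inequalities \cite{MadimanBarron}.
Reverse hypercontractivity was used for converses in \cite{LvHV,LiuOzgur}.

\section{Problem Setup}

The $\kak$ wireless network has $K$ sources, $A\ge K$ full-duplex relays and $K$ destinations, all with one antenna.
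At time $u$, source $k$ sends $X_k[u]\in\R$ and relay $j$ sends $S_j[u]\in\R$.
Relay $j$ and destination $k$ receive
\begin{equation}
Y_j[u]=\sum_{i=1}^K H_{ji}[u]X_i[u]+Z_j[u],\qquad
D_k[u]=\sum_{j=1}^A G_{kj}[u]S_j[u]+Z'_k[u],
\end{equation}
where all noise terms are independent $\mathcal N(0,1)$.
We write $H[u]\in\R^{A\times K}$ and $G[u]\in\R^{K\times A}$ for the two channel matrices.
Logarithms are natural.

The network has \emph{diversity} $T$ if the matrices $H[1],\dots,H[T],G[1],\dots,G[T]$ are drawn once and then repeat periodically.
They can be thought of as $T$ subcarriers, and $T=1$ is the constant channel.
Their entries are i.i.d.\ copies of a symmetric random variable $h$ with $0<|h|\le1$, for example uniform on $[-1,1]$.
All nodes know all the matrices.
Unbounded gains are discussed in Section \ref{secdelay}.

\begin{definition}
A coding scheme with block length $n$ and rates $(R_1,\dots,R_K)$ consists of the following.
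\begin{enumerate}
\item Source $k$ maps a message, uniform on $\lceil e^{nR_k}\rceil$ values, to $X_k\in\R^n$. The messages are independent.
\item Relay $j$ maps $Y_j\in\R^n$ to $S_j=f_j(Y_j)\in\R^n$, where $S_j[u]$ depends only on $Y_j[1],\dots,Y_j[u-1]$.
\item Destination $k$ maps $D_k\in\R^n$ to an estimate of the $k$th message.
\end{enumerate}
These maps may depend on the channel matrices. For every realization of the matrices they satisfy
\begin{equation}\label{power}
\sum_{k=1}^K\E\|X_k\|^2\le nP,\qquad \sum_{j=1}^A\E\|S_j\|^2\le nP .
\end{equation}
\end{definition}

\begin{definition}
For given matrices, the sum capacity $C_\Sigma$ is the supremum of $\sum_kR_k$ over rate tuples achievable with vanishing error probability as $n\to\infty$.
We let $\Cb$ be the expectation of $C_\Sigma$ over the matrices.
\end{definition}

With the total power constraints (\ref{power}), the SNR at each relay is at most $P$ regardless of $K$.
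For $A=K$, the MIMO capacity of each hop is of order $K$.

\section{Main Results}

Our results are stated in terms of
\[
M=\min\{A+\log T,\;AK\}.
\]
The constants $c,c'>0$ below depend only on $P$ and on the distribution of $h$.

\begin{theorem}\label{thmscale}
For all $A\ge K\ge 1$ and $T\ge1$,
\[
c\,\min\{K,\sqrt M\}\;\le\;\Cb\;\le\;53\,P\sqrt{M+K\sqrt A}.
\]
\end{theorem}

\begin{theorem}\label{thmgap}
For all $A\ge K\ge 1$ and $T\ge1$,
\[
\left|\frac{\Cb}{K}-\frac12\log\left(1+\frac{M}{K^2}\right)\right|\le c' .
\]
\end{theorem}

Since $A\le M$, the upper bound in Theorem \ref{thmscale} is at most $75PK(M/K^2)^{1/4}$ when $M\le K^2$.
Since $AK\ge K^2$, we obtain the following threshold.

\begin{cor}
For fixed $P$, $\Cb=\Omega(K)$ if and only if $A+\log T=\Omega(K^2)$.
\end{cor}

Setting $A=K$ gives the tradeoff between rate and diversity for the network of \cite{SA}.

\begin{cor}
For the $\kkk$ network with constant channels, $c\sqrt K\le\Cb\le75PK^{3/4}$.
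If instead $K^{3/2}\le\log T\le K^2$, then $\Cb=\Theta(\sqrt{\log T})$ for fixed $P$.
\end{cor}

Both upper bounds follow from an inequality that holds for every channel with bounded gains.
Let $\circ$ denote the entrywise product and $\|\cdot\|$ the operator norm of a matrix, and define
\begin{equation}\label{lambdadef}
\Lambda=\max_{u,v,w}\;\max\Big\{\big\|G[u]\circ H[v]^{\mathsf T}\big\|^2,\;\big\|G[u]\circ G[v]\circ G[w]\big\|^2\Big\}.
\end{equation}

\begin{theorem}\label{thmconv}
Fix any matrices $H[u],G[u]$, $1\le u\le n$, with entries in $[-1,1]$.
Let $X_1,\dots,X_K\in\R^n$ be independent, let $f_1,\dots,f_A$ be measurable, not necessarily causal, and suppose that (\ref{power}) holds.
Then, for every $t\ge2\sqrt A$,
\begin{equation}\label{main}
\frac1n\sum_{k=1}^KI(X_k;D_k)\le\frac K2\log\left(1+\frac{2tP}{K}\right)
+P\left(\frac{\Lambda+14K\sqrt A}{t}+\frac{K}{\sqrt A}+\frac{\Lambda}{2A}\right).
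\end{equation}
\end{theorem}

The bound is linear in $P$, so it does not conflict with the degrees of freedom found in \cite{SA}.
For the constant $\kkk$ network, it gives $\Cb=o(K)$ as long as $P=o(K^{1/4})$.

\section{Converse}

In Section \ref{overview} we explain the argument informally.
Sections \ref{side} and \ref{linear} contain its two main parts, and Section \ref{analysis} combines them.

\subsection{Overview and Intuition}\label{overview}

Suppose first that $T=1$ and that relay $j$ multiplies its signal by $b_j$.
The direct gain of pair $k$ is $\sum_jG_{kj}b_jH_{jk}$, the $k$th entry of $(G\circ H^{\mathsf T})b$.
The squares of the direct gains thus add up to at most $\Lambda\|b\|^2\le\Lambda P$.
If each source has power $P/K$, an average pair has SNR at most $\Lambda P^2/K^2$.
For random gains $\Lambda$ is of order $A$, and choosing among the $T^2$ ways to pair the two hops adds $\log T$.

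A general relay is not linear, and in a long block it need not be close to linear even for weak signals.
We deal with this through two kinds of side information.

First, destination $k$ receives all other codewords and a noisy copy of $X_k$.
It can then simulate each relay, counting the noise in the copy as a small part of the relay's own noise.
To first order, the error in the simulated average output is a Jacobian of the relay applied to that noise.
This Jacobian does not depend on $k$, and it takes the place of $b_j$.

Second, the destination receives a noisy copy of every $S_j$.
This reveals any low-rate structure in the relay outputs.
What remains of them adds up to nearly Gaussian noise, whose covariance depends little on $X_k$.

We use two standard tools.

\step{Mutual information and estimation:}

\noindent Let $\E\|S\|^2<\infty$, let $N$ be a standard Gaussian vector independent of $(S,U,U')$, and let $O_s=\sqrt sS+N$.
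The I-MMSE formula \cite{GSV} states that $I(S;O_s|U)=\frac12\int_0^s\E\|S-\E[S|O_r,U]\|^2dr$.
Subtracting the same formula with $(U,U')$ in place of $U$ gives
\begin{equation}\label{immse}
I(U';O_s|U)=\frac12\int_0^s\E\big\|\E[S|O_r,U,U']-\E[S|O_r,U]\big\|^2dr .
\end{equation}

\step{Hermite expansions:}

\noindent Let $\chi_\alpha$, $\alpha\in\mathbb Z_{\ge0}^n$, be the orthonormal Hermite polynomials for the standard Gaussian measure on $\R^n$, with degrees $|\alpha|$.
For a diagonal matrix $B$, let $B^\alpha$ be the scalar $\prod_uB[u]^{\alpha_u}$.
If $Z$ and $N$ are jointly Gaussian standard vectors and $\E[ZN^{\mathsf T}]=B$ is diagonal, Mehler's formula states that
\begin{equation}\label{mehler}
\E[\chi_\alpha(Z)|N]=B^\alpha\chi_\alpha(N).
\end{equation}
The degree-one case of Bessel's inequality is $\|\E[VN^{\mathsf T}]\|_F^2\le\E\|V\|^2$ for any random vector $V$.

\subsection{The Side Information and Its Cost}\label{side}

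Throughout the proof, the channel matrices are fixed, $H_{jk}$ and $G_{kj}$ denote diagonal $n\times n$ matrices, and $X=(X_1,\dots,X_K)$.
We set
\[
\delta=1/t\le\frac1{2\sqrt A},\qquad p_j=\E\|S_j\|^2,\qquad\text{so that }\sum_jp_j\le nP .
\]
Fix a user $k$ and write $H_j=H_{jk}$, $G_j=G_{kj}$ and $Z'=Z'_k$.
For $\gamma>0$, define
\[
\Theta'=X_k+\sqrt\delta N',\qquad\Theta''=X_k+\sqrt\delta N'',\qquad\xi_j=\sqrt\gamma S_j+N_j,
\]
where $N',N'',N_1,\dots,N_A$ are new independent standard Gaussian vectors. Let
\[
\V=\big((X_i)_{i\ne k},\Theta'\big),\qquad\U=(\V,\Theta'',\xi_1,\dots,\xi_A).
\]
The variables $\Theta'',\xi_1,\dots,\xi_A$ are conditionally independent given $(X_k,\V)$. Hence the chain rule gives
\begin{equation}\label{chain}
I(X_k;D_k)\le I(X_k;\Theta',\Theta'')+\sum_{j=1}^AI(X_k;\xi_j|\V)+I(X_k;D_k|\U).
\end{equation}
The first term is the mutual information of a Gaussian channel with noise variance $\delta/2$. By concavity,
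\begin{equation}\label{cost1}
\sum_kI(X_k;\Theta',\Theta'')\le\frac{nK}2\log\left(1+\frac{2tP}K\right).
\end{equation}
The second term is controlled by the following lemma, proved in Appendix \ref{appcost}.

\begin{lemma}\label{lemcost}
For every $\gamma>0$, $I(X_k;\xi_j|\V)\le\gamma\delta p_j$.
\end{lemma}

Define the two estimates $m_j=\E[S_j|\xi_j,X]$ and $\hat m_j=\E[S_j|\xi_j,\V]$, and let
\[
e_{jk}(\gamma)=\E\|m_j-\hat m_j\|^2,\qquad
\mathrm{mmse}_j(\gamma)=\E\|S_j-m_j\|^2,\qquad
d_j(\gamma)=\mathrm{mmse}_j(\gamma)-\mathrm{mmse}_j(\gamma+1).
\]
By (\ref{immse}) and Lemma \ref{lemcost}, $\int_0^se_{jk}\le2s\delta p_j$ for all $s$.
Also, $\mathrm{mmse}_j$ is nonincreasing and at most $p_j$, so $\int_0^\infty d_j\le p_j$.
From now on $\gamma\in[\sqrt A,2\sqrt A]$, and $\langle\cdot\rangle$ denotes the average over $\gamma$ uniform in this interval.
We get
\begin{equation}\label{averages}
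\langle e_{jk}(\gamma)\rangle\le4\delta p_j,\qquad
\langle e_{jk}(\gamma+1)\rangle\le6\delta p_j,\qquad
\langle d_j(\gamma)\rangle\le p_j/\sqrt A .
\end{equation}

The second copy $\Theta''$ is used to simulate the relays.

\begin{lemma}\label{lemsim}
Let $\Psi=\Psi(Y_j,\V)$ be square integrable with values in a Euclidean space, and let $b_\alpha=\E[\Psi\chi_\alpha(Z_j)|X,\V]$. Then
\[
\tilde\Psi=\sum_\alpha\delta^{|\alpha|/2}H_j^\alpha\,b_\alpha\,\chi_\alpha(N'')
\]
is a function of $(\V,\Theta'')$, and $\E\|\tilde\Psi-\E[\Psi|X,\V]\|^2\le\delta\,\E\|\Psi\|^2$.
\end{lemma}

\begin{proof}
Let $\tilde Z$ be a new standard Gaussian vector, and set
\[
\tilde Y=\sum_{i\ne k}H_{ji}X_i+H_j\Theta''+(I-\delta H_j^2)^{1/2}\tilde Z .
\]
The average of $\Psi(\tilde Y,\V)$ over $\tilde Z$ is a function of $(\V,\Theta'')$.
The vector $\tilde Y-\sum_iH_{ji}X_i$ is standard Gaussian, is independent of $(X,\V)$, and has cross-covariance $\sqrt\delta H_j$ with $N''$.
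By (\ref{mehler}), this average equals $\tilde\Psi$.
The error bound follows from Parseval's identity, since $b_0=\E[\Psi|X,\V]$ and $|H_j^\alpha|\le1$.
\end{proof}

\subsection{The Estimate at the Destination Is Almost Linear}\label{linear}

We now bound the last term in (\ref{chain}).
Let $L=\sum_jG_jS_j$ and, for $\sigma\in[0,1]$, let
\[
D^\sigma=\sqrt\sigma L+Z',\qquad\hat L=\E[L|D^\sigma,\U,X].
\]
Since $D_k=D^1$, (\ref{immse}) gives
\begin{equation}\label{sigmaint}
I(X_k;D_k|\U)=\frac12\int_0^1\E\big\|\hat L-\E[\hat L|D^\sigma,\U]\big\|^2d\sigma .
\end{equation}
Fix $\sigma$. Our goal is to approximate $\hat L$ by a function of $(D^\sigma,\U)$.

\step{Estimating one relay at a time:}

\noindent Let $\bar N_1,\dots,\bar N_A$ be new standard Gaussian vectors, and consider three observations of $S_j$:
\[
\xi_j,\qquad\eta_j=\sqrt\sigma G_jS_j+Z',\qquad\bar\eta_j=(I-\sigma G_j^2)^{1/2}S_j+\bar N_j .
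\]
The third one only serves to make the total SNR equal to $\gamma+1$, whatever $k$ and $\sigma$ are.
A sufficient statistic for $S_j$ is
\[
\theta_j=\frac{\sqrt\gamma\,\xi_j+\sqrt\sigma G_j\eta_j+(I-\sigma G_j^2)^{1/2}\bar\eta_j}{\sqrt{\gamma+1}}=\sqrt{\gamma+1}\,S_j+\tilde N_j .
\]
Here $\tilde N_j$ is standard Gaussian and independent of $(X,Z_j,N',N'')$, and
\begin{equation}\label{corr}
\E[\tilde N_jZ'^{\mathsf T}]=\sqrt{\sigma/(\gamma+1)}\;G_j .
\end{equation}
Let $F_j=\E[S_j|\theta_j,X]$.

\begin{claim}\label{claimtower}
$\hat L=\E\big[\sum_jG_jF_j\,\big|\,D^\sigma,\U,X\big]$, and $\E\|F_j-\hat m_j\|^2=d_j(\gamma)+e_{jk}(\gamma)$.
\end{claim}

\begin{proof}
Let $\mathcal F_j$ be generated by $X,N',N'',\xi_j,\eta_j,\bar\eta_j$ and $(Z_i,N_i)_{i\ne j}$.
The relays are independent given $X$, so $\E[S_j|\mathcal F_j]=F_j$.
Since $D^\sigma=\eta_j+\sqrt\sigma\sum_{i\ne j}G_iS_i$, the triple $(D^\sigma,\U,X)$ is $\mathcal F_j$-measurable.
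The tower property gives the first identity.
The second is Pythagoras' theorem for the nested conditional expectations $\hat m_j$, $m_j$ and $F_j$.
\end{proof}

We decompose $\sum_jG_jF_j$ in four steps, each of which produces one error term.

\step{Step 1. Removing the independent fluctuations:}

\noindent Let $Q=\sum_jG_j(F_j-\hat m_j)$ and $\vep_1=Q-\E[Q|X,N',N'',Z']$.
Given $(X,N',N'',Z')$, the $j$th term of $Q$ depends only on $(Z_j,N_j,\bar N_j)$.
The terms are therefore conditionally independent, and Claim \ref{claimtower} gives
\begin{equation}\label{e1}
\sum_k\E\|\vep_1\|^2\le\sum_{k,j}\big(d_j(\gamma)+e_{jk}(\gamma)\big).
\end{equation}

\step{Step 2. Linearizing in the destination noise:}

\noindent Let $c_{j,\alpha}=\E[F_j\chi_\alpha(\tilde N_j)|X]\in\R^n$.
These functions of $X$ do not depend on $k$ or $\sigma$, and $\sum_\alpha\E\|c_{j,\alpha}\|^2\le p_j$.
By (\ref{mehler}) and (\ref{corr}),
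\begin{equation}\label{expand}
\E[F_j|X,Z']=\sum_\alpha\left(\frac\sigma{\gamma+1}\right)^{|\alpha|/2}G_j^\alpha\,c_{j,\alpha}\,\chi_\alpha(Z').
\end{equation}
The term of degree zero is $\E[S_j|X]$.
Given $X$, the vector $S_j$ is independent of $\tilde N_j=\theta_j-\sqrt{\gamma+1}S_j$, and $S_j-F_j$ is orthogonal to all functions of $\theta_j$. Hence
\begin{equation}\label{cj}
C_j:=\frac{\E[F_j\tilde N_j^{\mathsf T}|X]}{\sqrt{\gamma+1}}=\E\big[(S_j-F_j)(S_j-F_j)^{\mathsf T}\big|X\big]\succeq0,
\end{equation}
and the term of degree one in (\ref{expand}) is $\sqrt\sigma\,C_jG_jZ'$.
It follows that
\begin{equation}\label{qmean}
\E[Q|X,N',N'',Z']=\rho+\sqrt\sigma\,CZ'+\vep_2,
\end{equation}
where
\[
\rho=\sum_jG_j\E[S_j-\hat m_j|X,\V],\qquad C=\sum_jG_jC_jG_j\succeq0,
\]
and $\vep_2$ collects the terms of degree at least two. By Parseval's identity,
\[
\sum_k\E\|\vep_2\|^2\le\sum_{|\alpha|\ge2}\gamma^{-|\alpha|}\sum_{u=1}^n\E\sum_k\Big(\sum_jG_{kj}[u]\,G_{kj}^\alpha\,c_{j,\alpha}[u]\Big)^2 .
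\]
The sum over $k$ is the squared norm of a $K\times A$ matrix applied to the vector $(c_{j,\alpha}[u])_j$.
For $|\alpha|=2$, this matrix has the form $G[u]\circ G[v]\circ G[w]$, and its squared norm is at most $\Lambda$.
For $|\alpha|\ge3$, its squared norm is at most $KA$.
Since $\gamma\ge\sqrt A\ge1$,
\begin{equation}\label{e2}
\sum_k\E\|\vep_2\|^2\le\left(\frac\Lambda A+\frac K{\sqrt A}\right)nP .
\end{equation}

\step{Step 3. Predicting the covariance:}

\noindent Let $\hat C=\E[C|\V,\Theta'']\succeq0$ and $\vep_3=\sqrt\sigma(C-\hat C)Z'$.
To bound the error, we compare $\hat C$ with a simulated estimate.
Let $\hat F_j=\E[S_j|\theta_j,\V]$ and
\[
\Gamma_j=\frac{\E[\hat F_j\tilde N_j^{\mathsf T}|Z_j,X,\V]}{\sqrt{\gamma+1}} .
\]
This matrix is a function of $(Y_j,\V)$.
Bessel's inequality and (\ref{cj}) give
\[
\E\|\Gamma_j\|_F^2\le\frac{p_j}\gamma,\qquad
\E\big\|C_j-\E[\Gamma_j|X,\V]\big\|_F^2\le\frac{\E\|F_j-\hat F_j\|^2}\gamma=\frac{e_{jk}(\gamma+1)}\gamma .
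\]
By Lemma \ref{lemsim}, there is a function $\tilde\Gamma_j$ of $(\V,\Theta'')$ with
\[
\E\|C_j-\tilde\Gamma_j\|_F^2\le\frac2\gamma\big(e_{jk}(\gamma+1)+\delta p_j\big).
\]
The matrix $\hat C$ estimates $C$ at least as well as $\sum_jG_j\tilde\Gamma_jG_j$ does, and $Z'$ is independent of $(C,\hat C)$.
By the Cauchy--Schwarz inequality over $j$,
\begin{equation}\label{e3}
\sum_k\E\|\vep_3\|^2\le\sum_k\E\|C-\hat C\|_F^2\le2\sqrt A\sum_{k,j}\big(e_{jk}(\gamma+1)+\delta p_j\big).
\end{equation}

\step{Step 4. Predicting the mean:}

\noindent This is the step in which the two hops interact.
Let $\Psi_j=\E[S_j-\hat m_j|Z_j,X,\V]$.
It is a function of $(Y_j,\V)$, and $\E\|\Psi_j\|^2\le p_j$.
Let $b_{j,\alpha}$ and $\tilde\Psi_j$ be given by Lemma \ref{lemsim}, and put
\[
\hat\rho=\sum_jG_j\tilde\Psi_j,\qquad\vep_4=\rho-\hat\rho .
\]
Since $\rho=\sum_jG_jb_{j,0}$,
\begin{equation}\label{e4a}
\E\|\vep_4\|^2=\sum_{|\alpha|\ge1}\delta^{|\alpha|}\,\E\Big\|\sum_jH_j^\alpha G_jb_{j,\alpha}\Big\|^2 .
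\end{equation}
By the Cauchy--Schwarz inequality, the terms with $|\alpha|\ge2$ contribute at most $\delta^2AnP$.
If $\alpha$ is the $v$th unit vector, then $b_{j,\alpha}=\beta_{j,v}+\beta'_{j,v}$, where
\[
\beta_{j,v}=\E\big[(S_j-m_j)Z_j[v]\,\big|\,X\big],\qquad
\beta'_{j,v}=\E\big[(m_j-\hat m_j)Z_j[v]\,\big|\,X,\V\big].
\]
Bessel's inequality gives $\sum_v\E\|\beta_{j,v}\|^2\le p_j$ and $\sum_v\E\|\beta'_{j,v}\|^2\le e_{jk}(\gamma)$.
The vectors $\beta_{j,v}$ \emph{do not depend on $k$}. Therefore
\[
\sum_k\sum_v\E\Big\|\sum_jH_{jk}[v]G_{kj}\beta_{j,v}\Big\|^2
=\sum_{u,v}\E\Big\|\big(G[u]\circ H[v]^{\mathsf T}\big)\big(\beta_{j,v}[u]\big)_j\Big\|^2\le\Lambda nP .
\]
For the vectors $\beta'_{j,v}$ we again use the Cauchy--Schwarz inequality.
Summing (\ref{e4a}) over $k$ then gives
\begin{equation}\label{e4}
\sum_k\E\|\vep_4\|^2\le2\delta\Lambda nP+2\delta A\sum_{k,j}e_{jk}(\gamma)+\delta^2KAnP .
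\end{equation}

The four steps together give the approximation we wanted.

\begin{claim}\label{claimlin}
$\E\big\|\hat L-\E[\hat L|D^\sigma,\U]\big\|^2\le\sum_{i=1}^4\E\|\vep_i\|^2$.
\end{claim}

\begin{proof}
Let $\mu=\sum_jG_j\hat m_j+\hat\rho$ and $\vep=\sum_{i=1}^4\vep_i$. By (\ref{qmean}),
\[
\sum_jG_jF_j=\mu+\sqrt\sigma\,\hat CZ'+\vep,
\]
and both $\mu$ and $\hat C$ are functions of $\U$.
Take the conditional expectation given $(D^\sigma,\U,X)$.
By Claim \ref{claimtower} and the identity $Z'=D^\sigma-\sqrt\sigma L$,
\[
(I+\sigma\hat C)\hat L=\mu+\sqrt\sigma\,\hat CD^\sigma+\E[\vep|D^\sigma,\U,X].
\]
Since $\hat C\succeq0$, the matrix $(I+\sigma\hat C)^{-1}$ is a contraction.
Thus $\hat L$ is within mean square distance $\E\|\vep\|^2$ of $(I+\sigma\hat C)^{-1}(\mu+\sqrt\sigma\hat CD^\sigma)$, which is a function of $(D^\sigma,\U)$.

It remains to note that the four errors are orthogonal.
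The error $\vep_1$ is orthogonal to all functions of $(X,N',N'',Z')$.
The errors $\vep_4$, $\vep_3$ and $\vep_2$ are such functions, with Hermite degrees in $Z'$ equal to zero, one, and at least two.
\end{proof}

\subsection{Proof of the Upper Bounds}\label{analysis}

\begin{proof}[Proof of Theorem \ref{thmconv}]
The right-hand sides of (\ref{e1}), (\ref{e2}), (\ref{e3}) and (\ref{e4}) do not depend on $\sigma$.
By (\ref{averages}) and $\delta\sqrt A\le1/2$, their averages over $\gamma$, divided by $nP$, are at most
\[
\frac K{\sqrt A}+4\delta K,\qquad\frac\Lambda A+\frac K{\sqrt A},\qquad14\,\delta K\sqrt A,\qquad2\delta\Lambda+\frac92\,\delta K\sqrt A,
\]
respectively.
Hence (\ref{sigmaint}) and Claim \ref{claimlin} give
\[
\Big\langle\sum_kI(X_k;D_k|\U)\Big\rangle\le nP\left(\delta\Lambda+12\,\delta K\sqrt A+\frac K{\sqrt A}+\frac\Lambda{2A}\right).
\]
By Lemma \ref{lemcost} and $\gamma\le2\sqrt A$, the middle terms of (\ref{chain}) add up over $k$ to at most $2\delta K\sqrt A\,nP$.
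Adding (\ref{cost1}) proves (\ref{main}).
\end{proof}

For random gains, we need the following estimate, proved in Appendix \ref{appnorm}.

\begin{lemma}\label{lemnorm}
In a network with diversity $T$, $\Lambda\le AK$ always, and $\E\Lambda\le50M$.
\end{lemma}

By Fano's inequality, $C_\Sigma$ is at most the right-hand side of (\ref{main}), which is affine in $\Lambda$.

For Theorem \ref{thmscale}, take $t=2\sqrt{M+K\sqrt A}$. This is allowed because $M\ge A$.
We have $K/\sqrt A\le\sqrt M$, and $M/A\le\sqrt M$ because $M\le A^2$.
Using $\log(1+x)\le x$, the expectation of the right-hand side of (\ref{main}) is at most
\begin{equation}\label{avgbound}
P\left(t+\frac{50(M+K\sqrt A)}t+26\sqrt M\right)\le53P\sqrt{M+K\sqrt A}.
\end{equation}

For Theorem \ref{thmgap}, take $t=M/K+2\sqrt A$.
The last term of (\ref{main}) then has expectation at most $52PK$.
Since $2\sqrt A/K\le1+M/K^2$, we obtain
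\[
\frac{\Cb}K\le\frac12\log\left(1+\frac M{K^2}\right)+\frac12\log(1+4P)+52P .
\]

\section{Achievability Scheme}

The lower bounds come from two amplify-and-forward schemes, one for each resource.
In both, sources $1,\dots,g$ use Gaussian codebooks with power $P/g$, and the destinations treat interference as noise.
A first-hop realization $H$ is paired with a second-hop realization $G$.
Relay $j$ stores what it receives over $H$ and, in the next period, sends over $G$ a multiple of it proportional to $b_j$.
Up to a common factor, the end-to-end gains are
\[
\phi_{ki}=\sum_jG_{kj}b_jH_{ji},
\]
where $G_{kj}$ and $H_{ji}$ are now scalars.
Let $\kappa=P^2/(1+P)^2$.
The following lemma is proved in Appendix \ref{appaf}.

\begin{lemma}\label{lemaf}
Let $(H,G,b)$ be random.
Suppose that, for all $k,i\le g$, we have $\E\phi_{kk}=m$, $\E\phi_{ki}=0$ if $i\ne k$, $\mathrm{Var}\,\phi_{ki}\le w$ and $\E\|b\|^2\le w$.
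Then each of the $g$ users has expected rate at least $\frac12\log\big(1+\kappa m^2/(gw)\big)$ per use of the pair.
\end{lemma}

\step{Using the relays:}

\noindent Pair $H[u]$ with $G[u]$ and, as in \cite{DanaHassibi}, let $b_j=\sum_{l\le g}G_{lj}H_{jl}$.
Each $\phi_{ki}$ is a sum of $A$ independent terms with second moment at most $\E b_j^2\le g$.
A term has mean $(\E h^2)^2$ if $i=k$, and mean zero otherwise.
Lemma \ref{lemaf} with $m=A(\E h^2)^2$ and $w=Ag$ gives, for all $g\le K$,
\begin{equation}\label{ach1}
\Cb\ge\frac g2\log\left(1+\kappa(\E h^2)^4\frac A{g^2}\right).
\end{equation}

\step{Using the diversity:}

\noindent Choose $g\le K$ and $a\le A$ with $ga\le\frac12\log T$.
Let $b_j=1$ for $j\le a$ and $b_j=0$ otherwise.
The \emph{type} of a realization is the array of signs of $H_{jk}$, or of $G_{kj}$, for $j\le a$ and $k\le g$.
There are $J=2^{ga}\le\sqrt T$ types.
Within each type, pair the $r$th first-hop realization with the $r$th second-hop realization whenever both exist.

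The numbers of realizations of a given type on the two hops are independent binomials with variance at most $T/J$.
The expected fraction of unpaired first-hop realizations is therefore at most
\[
\frac J{2T}\sqrt{\frac{2T}J}\le\frac{T^{-1/4}}{\sqrt2}.
\]
Given that a realization is paired, its type is uniform by symmetry, and the magnitudes of the gains are still i.i.d.
Lemma \ref{lemaf} applies with $m=a(\E|h|)^2$ and $w=a$, and gives
\begin{equation}\label{ach2}
\Cb\ge\left(1-\frac{T^{-1/4}}{\sqrt2}\right)\frac g2\log\left(1+\kappa(\E|h|)^4\frac ag\right).
\end{equation}
This bound is trivially true if $a=0$, and we read it as zero if $g=0$.

\step{Achievable rates:}

\noindent For Theorem \ref{thmscale}, use (\ref{ach1}) with $g=\min\{K,\lfloor\sqrt A\rfloor\}$, and (\ref{ach2}) with $g=a=\min\{K,\lfloor\sqrt{(\log T)/2}\rfloor\}$.
Each bound is at least a constant times its value of $g$.
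The larger of the two values is at least a constant times $\min\{K,\sqrt{A+\log T}\}$.

For Theorem \ref{thmgap}, use $g=K$ in both bounds, with $a=\min\{A,\lfloor(\log T)/(2K)\rfloor\}$.
The quantity $T^{-1/4}\log(1+a)$ is bounded, and $\log(1+\lambda x)\ge\log(1+x)+\log\lambda$ for $0<\lambda\le1$.
Hence, up to an additive constant, $\Cb/K$ is at least
\[
\tfrac12\log\max\{1+A/K^2,\;1+a/K\}.
\]
Since $M\le A+2K(a+1)$, this maximum is at least $(1+M/K^2)/5$.
The proofs of Theorems \ref{thmscale} and \ref{thmgap} are now complete.

\section{Fading Networks with a Delay Constraint}\label{secdelay}

Theorem \ref{thmconv} holds at every block length.
It therefore also limits the delay in the time-varying model of \cite{SA}, where new matrices are drawn at each time.

\begin{cor}
Suppose that the gains are i.i.d.\ copies of $h$ across links and time.
Any coding scheme with block length $n$ and error probability at most $\epsilon$, even one that knows all matrices in advance, satisfies
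\[
(1-\epsilon)\sum_kR_k\le53P\sqrt{A+\log n+K\sqrt A}+\frac{K\log2}n .
\]
\end{cor}

\begin{proof}
Let $\mathcal H$ denote all the matrices.
Fano's inequality gives $(1-\epsilon)nR_k\le I(X_k;D_k|\mathcal H)+\log2$.
Apply Theorem \ref{thmconv} to each value of $\mathcal H$, and then use (\ref{avgbound}) with $T=n$.
\end{proof}

For example, suppose that $A=o(K^2)$, $\epsilon\le1/2$, and every user sends at least four bits at a fixed positive rate.
Then $n\ge e^{\Omega(K^2)}$.
The exponent $K^2$ in the block length of AND is thus unavoidable at fixed power.

The upper bound extends to unbounded symmetric gains.
Let $B$ be the largest magnitude of any gain.
Dividing the gains by $B$ is equivalent to multiplying $P$ by $B^2$.
The proof of Lemma \ref{lemnorm} remains valid for the scaled gains, conditionally on the magnitudes.
Hence the upper bound in Theorem \ref{thmscale} holds with $P\,\E B^2$ in place of $P$.
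For constant Gaussian gains, this costs a factor $O(\log(2A))$.

\section{Conclusion}

At infinite SNR, $K$ separate relays are as good as one relay with $K$ antennas \cite{SA}.
We showed that at fixed total power they are not.
A two-hop network gives its users a non-vanishing average rate exactly when the number of relays plus the logarithm of the diversity is at least of order $K^2$.
When this holds, simple amplify-and-forward schemes are within a constant gap of the capacity per user.
When it fails, no choice of codebooks or relay operations makes up for it.

Three questions remain open.
The first is whether the term $K\sqrt A$ can be removed from Theorem \ref{thmscale}, which would give $\Theta(\sqrt K)$ for the constant $\kkk$ network.
Part of this term comes from Lemma \ref{lemcost}, which charges each user for the noise variance $\delta$ even when its own power is much smaller.
The second is the dependence on $P$, since our bound does not improve on the cut-set bound for that network once $P$ is well above $K^{1/4}$.
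The third is the effect of additional hops, where the outputs of a layer are no longer independent given the source codewords.

\appendices

\section{Proof of Lemma \ref{lemcost}}\label{appcost}

We use Borell's reverse hypercontractive inequality \cite{Borell} in the following form.
If $\ell:\R^n\to(0,\infty)$ is bounded and measurable, $0<\delta<1$, and $N,Z$ are independent standard Gaussian vectors, then
\begin{equation}\label{borell}
\E_N\log\E_Z\,\ell\big(\sqrt\delta N+\sqrt{1-\delta}Z\big)\ge\frac1{1-\delta}\log\E\,\ell(Z)^{1-\delta}.
\end{equation}

\begin{proof}
Let $y=\sum_iH_{ji}X_i$, let $\varphi$ be the standard Gaussian density on $\R^n$, and let
\[
\ell(z)=\varphi\big(\xi_j-\sqrt\gamma f_j(y+z)\big).
\]
The conditional density of $\xi_j$ given $X$, evaluated at $\xi_j$, is $\pi=\E_Z\ell(Z)$.

Let $N^0$ be a new standard Gaussian vector and let $N=H_jN'+(I-H_j^2)^{1/2}N^0$.
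Then $N$ is standard Gaussian and independent of $(X,\xi_j)$, and $y+\sqrt\delta N$ is a function of $(\V,N^0)$.
Hence
\[
\tilde\pi=\E_Z\,\ell\big(\sqrt\delta N+\sqrt{1-\delta}Z\big)
\]
is the value at $\xi_j$ of a probability density that depends only on $(\V,N^0)$.
It follows that
\[
I(X_k;\xi_j|\V)=I(X_k;\xi_j|\V,N^0)\le\E\log(\pi/\tilde\pi).
\]

Fix $(X,\xi_j)$, and let $\nu$ be the posterior law of $Z_j$, which has density $\ell\varphi/\pi$.
Jensen's inequality gives
\[
\log\E_Z\ell(Z)^{1-\delta}=\log\pi+\log\E_\nu\ell^{-\delta}\ge\log\pi-\delta\,\E_\nu\log\ell .
\]
Combining this with (\ref{borell}),
\[
\log\pi-\E_N\log\tilde\pi\le\frac\delta{1-\delta}\,\E_\nu\log\frac\ell\pi .
\]
The expectation of $\E_\nu\log(\ell/\pi)$ over $(X,\xi_j)$ is $I(Z_j;\xi_j|X)=I(S_j;\xi_j|X)\le\gamma p_j/2$.
Since $\delta\le1/2$, the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{lemnorm}}\label{appnorm}

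\begin{proof}
Each matrix $W$ in (\ref{lambdadef}) has entries in $[-1,1]$, so $\|W\|^2\le AK$.
Its entries are also independent and symmetric, because each is a product with an odd number of second-hop gains from one link.

The unit spheres of $\R^K$ and $\R^A$ have $1/4$-nets of sizes at most $9^K$ and $9^A$, and $\|W\|\le2\max x^{\mathsf T}Wy$ over these nets \cite[Section 4.4]{Vershynin}.
For unit vectors $x$ and $y$, Hoeffding's inequality gives $\Pr[x^{\mathsf T}Wy\ge r]\le e^{-r^2/2}$.
There are at most $2T^3$ matrices $W$, so
\[
\Pr[\Lambda\ge\lambda]\le2T^3\,9^{K+A}e^{-\lambda/8}.
\]
Integrating, and using $K\le A$,
\[
\E\Lambda\le8\log\big(2T^39^{2A}\big)+8\le50(A+\log T).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lemaf}}\label{appaf}

\begin{proof}
Each relay receives power at most $1+P$.
The relay power constraint therefore holds if relay $j$ uses the gain $b_j\sqrt{P/(1+P)}/\|b\|$.
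If $b=0$, the relays stay silent and the rate is zero.
By the usual random coding argument, user $k$ achieves the rate $\frac12\log(1+U^2/V)$, where
\[
U=\sqrt{P/g}\,\phi_{kk},\qquad V=\frac Pg\sum_{i\le g,\;i\ne k}\phi_{ki}^2+\Big(2+\frac1P\Big)\|b\|^2 .
\]
For every real $\beta$, we have $(1+U^2/V)^{-1}\le(1-\beta U)^2+\beta^2V$.
Take logarithms, apply Jensen's inequality, and choose $\beta=\E U/(\E U^2+\E V)$. This gives
\[
\E\log\left(1+\frac{U^2}V\right)\ge\log\left(1+\frac{(\E U)^2}{\mathrm{Var}\,U+\E V}\right).
\]
Finally, $(\E U)^2=Pm^2/g$ and $\mathrm{Var}\,U+\E V\le(P+2+1/P)w=Pw/\kappa$.
\end{proof}

\end{document}
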